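\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\area}{\operatorname{area}}

\title{Squeezing families of Lagrangian tori in dimension $4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hind and Opshtein showed that the product torus $L(1,x)$, $x\ge2$, can be squeezed into the ball of capacity $R$ exactly when $R>3$. We study which other product tori can be squeezed along with it. Tori whose smaller areas are distinct and less than $1$ can be added at no cost. By contrast, thickening the torus to the hypersurface $\bigcup_{x\le t\le x+\delta}L(1,t)$ raises the threshold. For large $x$ and small $\delta$ the new threshold lies between about $3+\delta/4$ and $3+\delta/3$. For large $\delta$ it is $\sqrt{2\delta}+O(1)$, although the hypersurface has no volume.
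\end{abstract}

\section{Introduction.}

We equip $\C^2$ with its standard symplectic form $\omega$ and write
\[
L(a,b)=\{\pi|z_1|^2=a,\ \pi|z_2|^2=b\},\qquad B(R)=\{\pi|z_1|^2+\pi|z_2|^2<R\}.
\]
A compact set can be \emph{squeezed} into $B(R)$ if some Hamiltonian diffeomorphism of $\C^2$ maps it into $B(R)$. Hind and Opshtein \cite[Theorem 1]{HO} proved that $L(1,x)$, $x\ge1$, can be squeezed into $B(R)$ if and only if $R>\min(1+x,3)$. This paper extends their theorem from one torus to families of tori. The basic family is the hypersurface
\[
Y(x,y)=\bigcup_{x\le t\le y}L(1,t).
\]
Let $R(x,y)$ be the infimum of the $R$ for which it can be squeezed into $B(R)$.

\begin{thm}\label{main}
Let $1<x\le y$ and $\delta=y-x$.
\begin{enumerate}
\item[(a)] $\displaystyle R(x,y)\le\min_{k\in\Z,\ k\ge3}\Big(\frac{k+3}2+\frac\delta k\Big)$. In particular $R(x,y)\le 3+\delta/3$.
\item[(b)] If $y\ge16$, then $\displaystyle R(x,y)\ge\min\Big(\frac{13}4,\ 3+\frac{y-2}{y-1}\cdot\frac\delta4\Big)$.
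\item[(c)] If $\delta\ge2$, then $R(x,y)\ge\frac12+\sqrt{2\delta-2}$.
\end{enumerate}
\end{thm}

Parts (a) and (b) are a quantitative form of the Hind--Opshtein theorem. When a long torus is squeezed into $B(3+\eps)$ with $\eps<1/4$, any thickness less than $3\eps$ can be carried along with it, and no thickness greater than $\frac{30}{7}\eps$ can. Parts (a) and (c) give, uniformly in $x$,
\[
\tfrac12-o(1)\le R(x,y)-\sqrt{2\delta}\le\tfrac32+o(1)\qquad(\delta\to\infty).
\]
So $Y(x,y)$ obeys, asymptotically sharply, the volume constraint of a domain of volume $\delta$.

Families in the other direction behave differently. For $U\subset\R^2_{\ge0}$ put $L(U)=\bigcup_{(a,b)\in U}L(a,b)$.

\begin{thm}\label{graph}
Let $U\subset[0,1]\times(1,\infty)$ be compact, meet each vertical line at most once, and contain a point $(1,x)$ with $x\ge2$. Then $L(U)$ can be squeezed into $B(R)$ if and only if $R>3$.
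\end{thm}

For example, $U$ may be any such finite set, or the graph of any continuous function $[0,1]\to[2,\infty)$. The ``only if'' part is \cite[Theorem 1]{HO}. The ``if'' part and Theorem \ref{main}(a) both follow from one construction.

\begin{thm}\label{constr}
Let $U\subset[0,1]\times(1,\infty)$ be a compact set that meets each vertical line in a set of diameter at most $\delta$. If $R>\frac{k+3}2+\frac\delta k$ for some integer $k\ge3$, then $L(U)$ can be squeezed into $B(R)$.
\end{thm}

Theorem \ref{main} falls short of a formula for $R(x,y)$. We do not know whether (a) is an equality for $x\ge2$. The remaining gaps are a factor of about $4/3$ in $R(x,y)-3$ for small $\delta$, and an additive constant $1$ for large $\delta$.

The theorem of \cite{HO} has been extended to other targets by Hind--Zhang \cite{HZ,HZ3} and Hind--Kerman \cite{HK}. These results concern a single torus, and the hypersurfaces $Y(x,y)$ appear in \cite{HK,HZ3} as obstacles rather than as the sets to be embedded. Cieliebak--Mohnke \cite{CM} bound Weinstein neighbourhoods of Lagrangian tori in terms of the shortest closed geodesic. That bound says nothing about $Y(x,y)$, whose neighbourhoods are arbitrarily thin in one direction. The same thinness makes volume and ECH obstructions for solid domains, such as those of \cite{Hu}, unavailable here.

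\paragraph{Outline of the paper.}
The obstructions come from stretching the neck around $Y(x,y)$, as is done around a torus in \cite{CM,HO}, but with curves of positive genus. Section \ref{frame} sets this up. Section \ref{prelim} proves a lower bound for the areas of punctured spheres in terms of their Maslov indices. Its proof combines the minimal area argument of \cite[Section 3.3]{HO} with gluing and Mori's idea of bend and break. In Section \ref{near} we apply this bound to quartics of genus two and obtain (b). In Section \ref{far} we obtain (c) by moving point constraints onto holomorphic planes and stopping when the curves begin to link the tori. Section \ref{construction} proves Theorem \ref{constr}. It uses multiple folding as in \cite{Sch}, with one extra fold that creates a handle. Winding around a handle to absorb area is an idea from \cite{Gu}, and is implicit in the spiral of \cite{HO}.

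\section{Geometric framework}\label{frame}

Until the end of Section \ref{far} we assume that $\delta=y-x>0$ and that a Hamiltonian diffeomorphism $\phi$ maps $Y(x,y)$ into $B(R)$. We put $\eps=R-3$. We compactify $B(R)$ to $X=\C P^2$, with lines of area $R$, and call $H$ the line at infinity.

Let $p_i=\pi|z_i|^2$ and $\theta_i=\arg z_i/2\pi$. For $\eta>0$ set
\[
q=p-\Big(1,\frac{x+y}2\Big),\qquad \|q\|^2=(q_1/\eta)^2+(2q_2/\delta)^2 .
\]
If $\eta<1/2$ is small and $\lambda>1$ is close to $1$, then $\phi$ maps $V=\{\|q\|\le\lambda\}$ into $B(R)$. We identify $V$ with its image and write $L=\{q=0\}$. Then $V\setminus L$ is the lower part of the symplectization of $\{\|q\|=1\}$, with contact form $\alpha=q_1d\theta_1+q_2d\theta_2$.

\paragraph{Almost complex structures.}
The formulas
\[
J\partial_{\theta_1}=-\|q\|\,\eta^2\,\partial_{q_1},\qquad J\partial_{\theta_2}=-\|q\|\,\tfrac{\delta^2}{4}\,\partial_{q_2}
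\]
define a cylindrical structure on $V\setminus L$. The \emph{horizontal cylinders}, on which $q_2$ and $\theta_2$ are constant, are holomorphic for it. We extend it to a compatible $J$ on $X\setminus L$ which is standard near $H$ and equals $i$ on a thin spherical shell in $B(R)$ surrounding $V$.

Let $J_0$ be a compatible structure on $T^*T^2=\{(q,\theta)\}$ which is given by the same formulas for $\|q\|\ge1$ and keeps the horizontal cylinders holomorphic. For $\tau\in\mathbb N$, define $J^\tau$ on $X$ by replacing $J$ on $\{\|q\|\le e^{-\tau}\}$ with the image of $J_0$ under $q\mapsto e^{-\tau}q$. The horizontal cylinders in $V$ are holomorphic for every $J^\tau$.

\paragraph{Neck-stretching.}
By \cite{BEHWZ}, a sequence of $J^\tau$-holomorphic curves of bounded genus and area has a subsequence converging to a building. We call a nonconstant finite energy $J$-holomorphic curve in $X\setminus L$, with connected domain, an \emph{outer curve}. The top level of the building consists of outer curves, and possibly nodes and constant components.

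We glue the curves in all lower levels along their nodes and matching ends. The resulting connected surfaces are the \emph{inner components}. The classes of the ends of an inner component sum to zero in $H_1(L)$, and no Reeb orbit is contractible in $V$. So every inner component has at least two ends.

\section{Preliminaries}\label{prelim}

\subsection{Reeb orbits, areas and indices.}

For each nonzero $\beta\in\Z^2=H_1(L)$ there is a circle of closed Reeb orbits in the class $\beta$. They lie over the point of the ellipse $\|q\|=1$ with outer normal $\beta$, and have action
\[
h(\beta)=\sqrt{\eta^2\beta_1^2+\delta^2\beta_2^2/4}.
\]
An orbit, or an end asymptotic to it, is \emph{horizontal} if $\beta_2=0$. In that case $\theta_2$ is constant along it.

Let $u$ be an outer curve of genus $g$ with ends in the classes $\beta^1,\dots,\beta^s$, and write $\sum\beta^i=-(b_1,b_2)$. Define
\[
D(u)=u\cdot H\ge0,\qquad m(u)=3D+b_1+b_2,\qquad j(u)=b_2 .
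\]
Viewed as a surface with boundary on $L$, the curve has Maslov index $2m$, and
\[
\operatorname{index}(u)=2g-2+s+2m,\qquad \area(u)=m+D\eps+j\Big(\frac{x+y}2-1\Big);
\]
compare \cite[Section 3.1]{HO}. Put $E(u)=\area(u)-\sum h(\beta^i)$. By Stokes' theorem the area of $u$ in $V$ is at least $\lambda\sum h(\beta^i)$. Hence
\begin{equation}\label{pos}
E(u)>0,\qquad E(u)\ge(\lambda-1)\sum h(\beta^i).
\end{equation}
Since $h(\beta)\ge|\beta_2|\delta/2$, we also have
\begin{align}
E(u)&\le m+D\eps-(y-1)&&\text{if } j<0,\label{jneg}\\
E(u)&\le m+D\eps-\delta&&\text{if $j=0$ and some end is not horizontal.}\label{flow}
\end{align}

\begin{lemma}\label{hor}
If all ends of an inner component $G$ are horizontal, then they have the same value of $\theta_2$. This is also the value of $\theta_2$ at any point of $L$ through which $G$ passes.
\end{lemma}

\begin{proof}
Fix a small $\rho$. For large $\tau$, the component $G$ corresponds to a connected $J^\tau$-holomorphic surface $S\subset\{\|q\|\le\rho\}$ whose boundary is close to finitely many horizontal orbits. Let $\theta$ be away from the values of $\theta_2$ on these orbits. The intersection number of $S$ with $\{q_2=t,\ \theta_2=\theta\}$ is independent of $t$, and vanishes for large $t$. By positivity of intersections, $S$ avoids $\{\theta_2=\theta\}$. So $\theta_2$ is nearly constant on $S$. Now let $\tau\to\infty$ and $\rho\to0$.
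\end{proof}

\subsection{Transversality and multiple covers.}

For use in Section \ref{near}, fix $13$ points of $L$ with distinct values of $\theta_2$. Call an end \emph{fixed} if it is horizontal and has one of these values of $\theta_2$, and \emph{free} otherwise. We choose $J$ and $J_0$ generically and use the following standard facts. See \cite{W} and \cite[Section 3.3]{HO} for the first two.

\begin{enumerate}
\item[(T1)] Simple outer curves form manifolds whose dimension is the index, and each fixed end lowers the dimension by one. The non-immersed curves have codimension at least $2$. The evaluation map on pairs of distinct simple curves is transverse to the diagonal.
\item[(T2)] (Automatic transversality.) An immersed outer curve of genus $0$ with $m\ge1$ remains regular when all its asymptotic orbits and $m-1$ points on it are prescribed. This constrained problem has index $0$.
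\item[(T3)] A $J_0$-holomorphic curve of genus $0$ with $T$ ends passes through at most $T-1$ of the $13$ points.
\end{enumerate}

For (T3) it suffices to treat simple curves, and the claim is clear for horizontal cylinders. Any other simple curve is somewhere transverse to the horizontal cylinders, so it can be made regular by perturbations of $J_0$ that keep them holomorphic. Its index is $2T-2$, and each point imposes two conditions.

\begin{lemma}\label{index}
An outer curve of genus $g$ with $f$ free ends satisfies
\[
I(u):=2g-2+f+2m\ge0 .
\]
\end{lemma}

\begin{proof}
For simple curves this is (T1). Suppose $u$ is a $k$-fold cover of a simple curve $\tilde u$. Fill in the fixed ends of both domains. The Riemann--Hurwitz formula gives $2g-2+f\ge k(2\tilde g-2+\tilde f)$, and so $I(u)\ge kI(\tilde u)$.
\end{proof}

\subsection{Areas of curves of genus zero.}

In this subsection we assume $\eps>0$, $y>2$ and $\eta\le\min(x-1,\eps/3)$. We put
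\[
\kappa=\frac{\eps}{y-2},\qquad A(u)=E(u)+\kappa D(u)>0 .
\]

\begin{proposition}\label{cone}
Every outer curve of genus $0$ satisfies $A(u)\ge(1-\eta)\,m(u)$.
\end{proposition}

\begin{proof}
Suppose $u_0$ is a counterexample, and let $C=\max(2,A(u_0))$. By \eqref{pos}, the curves with $A\le C$ have bounded degree and bounded total action. So $(A,m)$ takes only finitely many values on them. Let $a<1-\eta$ be the minimum of $A/m$ over the curves of genus $0$ with $m\ge1$ and $A\le C$. Call the curves attaining it \emph{extremal}. The simple curve underlying an extremal curve is extremal, and by (T1) we may move it to an immersed one.

\emph{Step 1: a simple extremal curve $u$ has $m=1$.}
Suppose $m\ge2$. By (T2) we may assume that the ends of $u$ cover pairwise distinct, generic simple orbits, and that $u$ passes through $m-1$ generic points. Move one of the points along a generic path, parametrized by $t\in[0,1)$, which goes down the cylindrical end and whose projection to $\{\|q\|=1\}$ converges to a point off these orbits.

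Consider simple curves $v$ of genus $0$ whose ends cover distinct orbits of this list. By (T1) and Sard's theorem they form manifolds of dimension $2m(v)-2$. Hence such a $v$ passes through at most $m(v)-1$ of the points at any time. Moreover, the simple curves with the homology class and ends of $u$ that pass through all the points are immersed. By (T2) these curves form a $1$-manifold whose projection to $[0,1)$ is a local diffeomorphism. The arc starting at $u$ is therefore not compact. It contains a sequence converging to a building which is not a single simple curve.

Let $v_1,\dots,v_r$ be the outer curves of this building. They have genus $0$, and
\[
\sum m(v_i)=m,\qquad \sum A(v_i)=am-e,
\]
where $e\ge0$ is the integral of $d\alpha$ over the lower levels. Each satisfies $A(v_i)\ge a\,m(v_i)$, with strict inequality if $m(v_i)\le0$. So all $v_i$ are extremal and $e=0$.

The lower levels are thus covers of cylinders over our orbits. It follows that the limiting value of $t$ is less than $1$, and that the $v_i$ pass through all $m-1$ points. As the building has genus $0$, the ends of each $v_i$ cover distinct orbits. If $\tilde v_1,\dots,\tilde v_l$ are the distinct underlying simple curves, we get
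\[
m-1\le\sum\big(m(\tilde v_i)-1\big)\le m-l .
\]
Equality forces a single outer curve, which is simple. The lower levels are then unbranched cylinders, so the building is a single simple curve. This is a contradiction.

\emph{Step 2: a simple extremal curve $u$ is a plane.}
Since $m=1$, the curve is not closed. Suppose it is immersed and has $s\ge2$ ends. Trivialize its normal bundle at each end by the direction of the circle of orbits. The relative Chern number is then $m-(2-s)=s-1>0$.

By (T2) there is a deformation of $u$ that moves every end to first order. The corresponding normal section has nonzero constant limits, so it has a zero, and its zeros are isolated and positive. Hence a nearby curve $u'$ intersects $u$. By (T1), the nodal curve formed by joining $u$ and $u'$ at one intersection point is regular. We glue it as in \cite[Chapter 10]{MS}; the construction is local at the node and is unaffected by the punctures. The result is a simple curve of genus $0$ with $m=2$ and $A=2a\le C$. This contradicts Step 1.

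\emph{Step 3: every plane with $m=1$ has $A\ge1-\eta$.}
Its end has class $(3D-1+j,-j)$. If $j\ge0$, this has action at most $j\delta/2+\eta(3D+1+j)$, so
\[
E\ge1-\eta+D(\eps-3\eta)+j(x-1-\eta)\ge1-\eta .
\]
If $j<0$, then \eqref{pos} and \eqref{jneg} give $D\eps>y-2$, so $A>\kappa D>1$. Together with Steps 1 and 2, this contradicts $a<1-\eta$.
\end{proof}

\subsection{Small planes.}

A \emph{small plane} is an outer plane of degree $0$ whose end has class $(-1,0)$. It has $m=1$, area $1$ and $E=1-\eta$. Small planes are simple and, by (T1), immersed. By (T2), the map taking a small plane to its orbit is a local diffeomorphism to the circle of orbits.

\begin{lemma}\label{meet}
Assume the hypotheses of Proposition \ref{cone}. Let $v$ be an outer curve of positive degree with an end in a class $(-n,0)$, $n>0$. Then $v$ meets every small plane whose orbit is not covered by an end of $v$.
\end{lemma}

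\begin{proof}
A building which is a limit of small planes has an outer curve of genus $0$ with $m\ge1$. By Proposition \ref{cone} this curve has $A\ge1-\eta$, so nothing else is left and the limit is a small plane. The component of the moduli space containing the given plane $u$ is therefore a covering of the circle of orbits. So it contains a plane $u_0$ whose orbit is covered by the given end of $v$.

By \cite{Sie}, the difference between the ends of $v$ and $u_0$ is asymptotic to a decaying eigenfunction of the asymptotic operator. The eigenfunctions of winding number zero are the tangent to the circle of orbits, which is constant, and the tangent to the family of cylinders $q_2=\mathrm{const}$, which grows at the negative end. So the difference has nonzero winding number. A plane $u_1$ close to $u_0$ differs from $u_0$ at infinity by a nonzero constant. Hence $u_1$ meets $v$.

Finally, $v\cdot u=v\cdot u_1$. Indeed, truncate the planes of a path from $u$ to $u_1$ far down the end. Their boundary circles can be led around the finitely many ends of $v$, because orbits have codimension $2$ in $\{\|q\|=1\}$.
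\end{proof}

\begin{lemma}\label{exist}
If $\delta\ge2$, then small planes exist.
\end{lemma}

\begin{proof}
Extend $J^\tau$ from the inside of the shell to $\C^2$ by $i$. The torus $L$ has displacement energy at most $1$. By Chekanov's theorem \cite{Ch}, it bounds a nonconstant $J^\tau$-holomorphic disc of area at most $1$. These discs stay inside the shell by the maximum principle. They leave $V$, in which $L$ is exact.

Their limit as $\tau\to\infty$ has outer curves of degree $0$ and total area at most $1$. Since $h(\beta)\ge|\beta_2|$, \eqref{pos} shows that all ends are horizontal. Each outer curve then has area $m\ge1$, so there is exactly one, and it has $m=1$. The domain is a disc and no orbit is contractible in $V$, so this curve is a plane.
\end{proof}

\section{Proof of Theorem \ref{main}(b)}\label{near}

The case $\delta=0$ is \cite[Theorem 1]{HO}. Suppose (b) fails for some $\delta>0$. Enlarging $R$ if necessary, we may assume that
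\[
0<\eps<\tfrac14,\qquad 4(\eps+\kappa)=4\eps\,\frac{y-1}{y-2}<\delta .
\]
Choose $\eta$ so small that Proposition \ref{cone} applies and $14\eta<\delta-4(\eps+\kappa)$.

There are $27$ quartics of genus $2$ through $13$ general points of $\C P^2$, and this count is a symplectic invariant \cite{RT}. So for each $\tau$ there is a simple $J^\tau$-holomorphic curve $C^\tau$ of degree $4$ and genus $2$ through our $13$ points. By the adjunction formula it has at most one double point. Pass to a limit building. Its outer curves satisfy
\[
\sum D=4,\qquad \sum m=12,\qquad \sum j=0 .
\]

\paragraph{An Euler characteristic count.}
If an inner component $G$ has genus $g$ and $T$ ends, of which $c$ are fixed, put
\[
w(G)=2g-2+T+c\ge0 .
\]
Let $\Delta\ge0$ be the contribution to $-\chi$ of the nodes and constant components of the top level. By stability, $\Delta=0$ only if there are none. Adding $\sum2m=24$ to $-\chi(C^\tau)=2$ gives
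\begin{equation}\label{count}
\sum_u I(u)+\sum_G w(G)+\Delta=26 .
\end{equation}
All terms are nonnegative, by Lemma \ref{index}. Lemma \ref{hor} adds the following.
\begin{itemize}
\item[$(*)$] An inner component with only horizontal ends passes through at most one of the points. If it passes through one, all its ends are fixed and $w\ge2$.
\end{itemize}

\paragraph{Restrictions on the outer curves.}
Since $I(u)\le26$, every outer curve has $m\le14$. We have $D\eps<1$ and $y\ge16$, so \eqref{pos} and \eqref{jneg} exclude $j<0$. Hence $j=0$ for all outer curves. It follows from \eqref{pos} that $m\ge0$, and that $m\ge1$ when $D=0$.

Suppose that $u$ has a non-horizontal end. By \eqref{flow},
\[
0<A(u)\le m+4(\eps+\kappa)-\delta<m-14\eta\le(1-\eta)m .
\]
So $m(u)\ge1$, and by Proposition \ref{cone} the curve $u$ has positive genus.

\paragraph{The case of a non-horizontal end.}
Consider the dual graph of the building, with outer curves and inner components as vertices. The second coordinates of the ends at each vertex sum to zero. So a vertex with one non-horizontal edge has at least two, and the non-horizontal edges contain a cycle.

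The total genus is $2$. Therefore exactly one outer curve $v$ has non-horizontal ends, and it has genus $1$. It has two such ends, and both are attached to the same inner component $G_0$. This is the only cycle in the graph, and all other vertices have genus $0$.

Let $G_0$ have $T$ ends and pass through $n_0$ of the points. It is a tree of curves, each of which has a positive end. So $T-1$ is at least the sum, over these curves, of the number of positive ends minus one. By (T3), $T-1\ge n_0$.

Each of the $T-2$ horizontal ends of $G_0$ is capped off by a disc made of other vertices. Add up the terms of \eqref{count} belonging to this disc, together with the contribution of this end to $c(G_0)$. The total is $-1$ plus twice the sum of $m$ over the disc, so it is odd. By $(*)$ it is at least twice the number of points in the disc, and so it exceeds that number by at least $1$. Also $I(v)\ge4$, since $v$ has genus $1$, two free ends and $m\ge1$. Applying $(*)$ to the remaining points, the left side of \eqref{count} is at least
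\[
(T-2)+(T-2)+4+2(13-n_0)\ge28 .
\]
This is a contradiction.

\paragraph{The case where all ends are horizontal.}
By $(*)$, the $13$ points lie on $13$ distinct inner components, each with $w\ge2$. So \eqref{count} shows that these components are cylinders, that there are no other fixed ends, that $\Delta=0$, and that $I(u)=0$ for every outer curve. In particular the fixed ends lie on distinct orbits, and $13$ of them have classes $(-n,0)$ with $n>0$.

From $I=0$ and $m\ge0$ we get $m\in\{0,1\}$. The curves with $m=1$ have genus $0$ and only fixed ends. There are twelve of them, and at most four have positive degree. A curve of degree $0$ has $m=1$ and $A=1-\eta\sum|\beta^i_1|$, so by Proposition \ref{cone} it is a small plane. Thus the number of small planes in the building is between $8$ and $12$.

One of the $13$ ends above must therefore belong to a curve $v$ of positive degree. By Lemma \ref{meet}, $v$ meets each of the small planes. These intersections are isolated and positive, and they are not nodes of the domain because $\Delta=0$. So they persist and give at least $8$ double points of $C^\tau$ for large $\tau$. This contradiction completes the proof. \qed

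\section{Proof of Theorem \ref{main}(c)}\label{far}

Let $\delta\ge2$ and $N_k=k(k+3)/2$. We will find an integer $k\ge1$ with
\begin{equation}\label{goal}
kR\ge N_{k-1}+\delta .
\end{equation}
This proves (c), because
\[
kR-N_{k-1}=k\big(R-\tfrac12\big)-\tfrac12k^2+1\le\tfrac12\big(R-\tfrac12\big)^2+1 .
\]
A \emph{cycle} is a finite sum of closed holomorphic curves. Cycles converge if they converge as currents and their supports converge in the Hausdorff metric.

\begin{lemma}\label{continuum}
Let $\mathbf x(t)$, $t\in[0,1]$, be a path of $N_n$-tuples of points of $X$. The space of pairs $(t,C)$, where $C$ is a $J^\tau$-holomorphic cycle of degree $n$ containing $\mathbf x(t)$, has a connected subset meeting both $t=0$ and $t=1$.
\end{lemma}

\begin{proof}
Perturb the almost complex structure and the path generically. The space is then a compact $1$-manifold. It has an odd number of boundary points over each end, since the Gromov invariant of the class is $1$ \cite{Ta,Mc}. So it contains an arc joining the two ends. Let the perturbation tend to zero. By Gromov compactness, a subsequence of these arcs has a Hausdorff limit, which is connected.
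\end{proof}

\paragraph{Linking numbers.}
Let $c(t,\theta)$ be the circle $\{q=(t,0),\ \theta_2=\theta\}$, oriented by $\theta_1$. If a $J^\tau$-holomorphic cycle $C$ avoids it, let $\ell_C(t,\theta)$ be the intersection number of $C$ with any disc in $B(R)$ bounded by the circle. The circles with a given $\theta$ fill a horizontal cylinder, so $\ell_C$ is nondecreasing in $t$. Let $F_\tau(C)\in[0,1]$ be the proportion of
\[
(t,\theta)\in[-\eta/\tau,\eta/\tau]\times S^1
\]
for which $\ell_C(t,\theta)\ge1$.

The function $F_\tau$ is continuous. To see this, it suffices to show that the circles meeting $C$ form a null set. The regular points of $q_2|_C$ in $\{q_2=0\}$ form a curve. At a critical point of $q_2|_C$, the curve $C$ is singular or tangent to a horizontal cylinder, so $(q_1,\theta_2)|_C$ is critical too. The claim follows from Sard's theorem.

\begin{lemma}\label{limit}
Let $C^\tau$ be $J^\tau$-holomorphic cycles of degree $n$ whose components converge to buildings.
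\begin{enumerate}
\item If all ends of the outer curves are horizontal, then every limit point of $F_\tau(C^\tau)$ is $0$ or $1$.
\item If an outer curve has an isolated intersection with a small plane, then $F_\tau(C^\tau)\to1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a small $\rho$ and take $\tau$ large. On $\{\|q\|=\rho\}$, the cycle $C^\tau$ lies close to the finitely many asymptotic orbits. Let $\Theta\subset S^1$ be the complement of a small neighbourhood of the values of $\theta_2$ on the horizontal ones. By going around these orbits, we see that the circles $c(-\rho\eta,\theta)$, $\theta\in\Theta$, are all homotopic in the complement of $C^\tau$. Call their common linking number $\ell_-$, and define $\ell_+$ in the same way from $c(\rho\eta,\theta)$. By monotonicity, $\ell_-\le\ell_{C^\tau}(t,\theta)\le\ell_+$ for $|t|\le\rho\eta$ and $\theta\in\Theta$. The measure of $\Theta$ tends to $1$ as $\rho\to0$.

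In case 1, the circle $c(-\rho\eta,\theta)$ can be moved to $c(\rho\eta,\theta)$ along the ellipse without meeting $C^\tau$. So $\ell_-=\ell_+$.

In case 2, the intersection persists for a nearby small plane $u'$ whose orbit is not covered by an end of the building. Truncate $u'$ at $\|q\|=\rho$. This gives a $J^\tau$-holomorphic disc that meets $C^\tau$, and whose boundary is homotopic to some $c(-\rho\eta,\theta)$, $\theta\in\Theta$, in the complement of $C^\tau$. So $\ell_-\ge1$.
\end{proof}

\paragraph{Moving the constraints.}
Fix $n>2R$, so that $N_n>nR$. Choose distinct complex lines $H_1,\dots,H_n$ close to $H$. By Lemma \ref{exist} we can also choose $N_n$ distinct small planes.

Divide $N_n$ points into groups of sizes $2,3,\dots,n+1$. Initially the $i$-th group consists of $i+1$ distinct points of $H_i$ lying on no other of these lines. At stage $k$, for $k=1,\dots,n$, we move the points of the $k$-th group to $k+1$ small planes that have not yet been used, one point to each. During stage $k$, the points of the first $k-1$ groups lie on $N_{k-1}$ distinct small planes. By positivity of intersections, any cycle of degree $n$ through the points then contains $H_n,\dots,H_{k+1}$.

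At the start, the only cycle through the points is $H_1+\dots+H_n$, for which $F_\tau=0$. At the end, every cycle through the points has $F_\tau>1/2$ once $\tau$ is large. Otherwise Lemma \ref{limit}(2) would give a limit containing all $N_n$ small planes, whose total area exceeds $nR$.

By Lemma \ref{continuum}, for each large $\tau$ there is therefore a cycle $C^\tau$ through the points, at some time, with $F_\tau(C^\tau)=1/2$. Pass to a subsequence for which this time lies in a fixed stage $k$ and the components of $C^\tau$ converge to buildings.

The outer curves have total area $nR$. They include $H_{k+1},\dots,H_n$, and by Lemma \ref{limit}(2) they include $N_{k-1}$ small planes. By Lemma \ref{limit}(1), the remaining outer curves have a non-horizontal end. The second coordinates of all ends sum to zero, so $\sum|\beta_2|\ge2$. By \eqref{pos} the remaining curves have area at least $\delta$. Hence
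\[
nR\ge(n-k)R+N_{k-1}+\delta,
\]
which is \eqref{goal}. \qed

\section{Squeezing families: proof of Theorem \ref{constr}}\label{construction}

The hypothesis says that $\delta<\sum_{i=1}^k(R-i-1)$, and it forces $R>3$. Among $k\ge3$, this sum is largest for $k=\max(3,\lfloor R\rfloor-1)$. So we may assume $k<R$. All our inequalities are strict, so after a slight rescaling we may also assume that $U\subset[0,c]\times(1,\infty)$ with $c<1$.

\paragraph{Step 1: a tube over a surface with a handle.}
Use action-angle coordinates $(s,r)$ in the $z_1$-plane and $(u,v)$ in the $z_2$-plane, with $r,v\in(0,1)$. Fix $c'\in(c,1)$ and a small $\nu>0$, and put $\gamma=\nu/10$. A Hamiltonian diffeomorphism of the $z_1$-plane maps the closed round disc of area $c'$ onto a disc
\[
K\subset(\nu,1-\nu)\times(0,1-5\nu).
\]
Let $K_i$ be the translate of $K$ by $i-1$ in the $s$-direction.

For $1\le j\le k-1$ define the \emph{window}
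\[
W_j=[R-j-1+\gamma,\ R-j-\gamma]\times[\nu,1-\nu]
\]
in the $z_2$-plane. For $1\le i\le k$, let $P_i$ be the rectangle $(0,R-i+\gamma)\times(0,1)$ with the following windows removed: $W_1$ and $W_2$ if $i=1$, the window $W_i$ if $1<i<k$, and none if $i=k$. The sets $K_i\times P_i$ are disjoint and lie in $B(R)=\{s+u<R\}$.

Next choose a smooth $g$ with $0\le g'\le1+\nu$, equal to $0$ on $(-\infty,2\gamma]$ and to $1$ on $[1-2\gamma,\infty)$. Put $S_j=[R-j-1,R-j]\times(2\nu,3\nu)$. The map
\[
\Phi_j(s,r,u,v)=\big(s+g(R-j-u),\ r,\ u,\ v+r\,g'(R-j-u)\big)
\]
is symplectic. We use the $k$ \emph{ramps}
\[
\Phi_j(K_i\times S_j),\qquad (i,j)=(1,1),(2,2),\dots,(k-1,k-1)\ \text{ and }\ (1,2).
\]
They have the following properties.
\begin{itemize}
\item Near $u=R-j$ the ramp $(i,j)$ is part of $K_i\times P_i$, and near $u=R-j-1$ it is part of $K_{i+1}\times P_{i+1}$.
\item The rest of the ramp lies over $W_j$ and has $s>i-1$. Only the $P_l$ with $l<i$ meet $W_j$, and $s<l$ on $K_l$. So this part misses every $K_l\times P_l$.
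\item The two ramps over $W_2$ are disjoint, being images of disjoint sets under $\Phi_2$.
\item On the ramp, $s<i-\nu+g(R-j-u)\le R-u$. So it lies in $B(R)$.
\end{itemize}
Let $\Sigma$ be the surface obtained by joining $P_i$ to $P_{i+1}$ with a copy of $S_j$ for each ramp $(i,j)$. We have built a symplectic embedding $K\times\Sigma\to B(R)$. The surface $\Sigma$ is connected. We removed $k$ windows, each of area less than $1$, so
\[
\area(\Sigma)\ge\sum_{i=1}^k(R-i)-k>\delta .
\]

Let $a\subset P_1$ be a loop closely surrounding $W_2$. There is a loop $b\subset\Sigma$ that crosses $a$ exactly once. It starts inside $a$, follows the band $(1,2)$ up to $P_2$, comes down the band $(1,1)$, and returns within $P_1$.

Finally, enlarge $P_1$ to $P_1'=\C\setminus(W_1\cup W_2)$, and let $\Sigma'=\Sigma\cup P_1'$. Our embedding extends to an embedding $K\times\Sigma'\to\C^2$ which is the inclusion on $K\times P_1'$.

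\paragraph{Step 2: moving annuli into $\Sigma$.}
Choose $\delta'$ with $\delta<\delta'<\area(\Sigma)$. By compactness of $U$ and a partition of unity, there is a smooth $f:[0,c']\to(1,\infty)$ such that
\[
f(w)\le t\le f(w)+\delta'\qquad\text{for all }(w,t)\in U .
\]
The round annuli $\{f(w)\le u\le f(w)+\delta'\}$ all lie in one round annulus $Z$ whose inner disc has area greater than $1$. Since $\area(W_2)<1$, a Hamiltonian diffeomorphism of the $z_2$-plane moves $Z$ into $P_1'$ so that it surrounds $W_2$ but not $W_1$. The core of $Z$ is then isotopic to $a$. Let $Z_w\subset P_1'$ be the images of the smaller annuli. After the two preliminary diffeomorphisms, $L(U)$ is contained in
\[
\bigcup_{0\le w\le c}\Gamma_w\times Z_w\ \subset\ K\times\Sigma',
\]
where $\Gamma_w\subset K$ is the image of the round circle of area $w$.

The loop $a$ does not separate $\Sigma$. So $\Sigma$ contains a closed annulus of area $\delta'$ whose core is isotopic to $a$. Since $a$ does not separate $\Sigma'$ either, Moser's argument gives an area preserving isotopy in $\Sigma'$ from $Z_0$ to this annulus. Preceding it by the radial isotopy from $Z_w$ to $Z_0$, we obtain area preserving embeddings $\iota_{w,t}:Z_w\to\Sigma'$, smooth in $(w,t)$, which start at the inclusion and end inside $\Sigma$.

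These isotopies need not be exact, and we correct them with the handle. Let $\psi^\sigma$ be the symplectic flow of a closed $1$-form that is Poincar\'e dual to $b$ and compactly supported in $\Sigma$. The area form of $\Sigma'$ has a primitive, and with a suitable sign $\psi^\sigma$ changes its integral over any loop homotopic to $a$ by $\sigma$. So there is a unique smooth $\sigma(w,t)$, vanishing at $t=0$, for which the isotopies $\psi^{\sigma(w,t)}\circ\iota_{w,t}$ are exact. They still end in $\Sigma$, because $\psi^\sigma$ preserves $\Sigma$. They extend to isotopies of $\Sigma'$ generated by compactly supported Hamiltonians $G_{w,t}$, smooth in $(w,t)$.

\paragraph{Step 3: the Hamiltonian isotopy.}
Regard $w$ as the smooth function on $K$ whose level sets are the $\Gamma_w$. Let $\chi$ equal $1$ on $[0,c]$ and vanish near $c'$. The Hamiltonian $\chi(w)\,G_{w,t}$ is compactly supported in the interior of $K\times\Sigma'$, so it extends by zero to $\C^2$. Its flow preserves $w$, and for $w\le c$ it moves the second coordinate by the flow of $G_{w,t}$. The time-one map therefore takes $\Gamma_w\times Z_w$ into $K\times\Sigma\subset B(R)$ for every $w\le c$. \qed

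\end{document}
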